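# Sharp law for sequential synchronization and the profile of global intermittent synchronization in arrays of time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how complete synchronization (CS) sets in along an array of chaotic time-delay systems with instantaneous diffusive coupling. Simulations have shown that it is reached unit by unit for unidirectional coupling, and all at once, through global intermittent synchronization (GIS), for mutual coupling. We prove, for the nonlinear equations, that independent noise of amplitude $\eta$ produces an error $\eta e^{\gamma k}$, to exponential order, in the $k$th response. The rate $\gamma$ is obtained exactly from the complex master stability function. This gives the size of the synchronized cluster and the threshold of each unit, and it reveals a hybrid transition for partially directed coupling. For unidirectional coupling we extend the law to arbitrary initial histories and long times, and show that the sequence of thresholds disappears without noise. For mutual coupling we prove that an intermittent approach to CS at the threshold is necessarily global, and we find its spatial profile.

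## I. Introduction

The stability of synchronized chaos is usually decided by the master stability function [1,2], and its loss is often accompanied by on-off intermittency [3]. Time-delay systems are a demanding case, because each unit is already infinite dimensional.

Suresh, Senthilkumar, Lakshmanan and Kurths [4] simulated arrays of 30 piecewise linear time-delay systems. With unidirectional coupling, each unit locked to the drive within a narrow range of the coupling strength, and distant units needed stronger coupling. With mutual coupling, all units locked at one much larger value, and just below it they burst together (GIS). The explanation offered was a successive stabilization of unstable periodic orbits. No formula for the thresholds was given.

It is known that directed coupling can amplify perturbations in space while they decay in time [5]. Aranson, Golomb and Sompolinsky [6] found that weak noise limits the coherence length of uniform chaos in asymmetric map lattices. Convective and chronotopic Lyapunov exponents describe this effect [7,8], and they have been applied to synchronization in chains [9,10]. Recently Pikovsky [11] estimated the spatial growth rate as the zero of the chronotopic exponent, checked this numerically, and traced a finite synchronized length to round-off. For symmetric coupling, the growth of the threshold with the size is known [12], and Restrepo, Ott and Hunt [13] related burst patterns to Laplacian eigenvectors.

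These ideas are our starting point. They rest on linearization and numerics, or on maps for which the temporal and spatial growth factorize. No such factorization holds for delay systems. Here we prove matching upper and lower bounds for the nonlinear array, without assuming hyperbolicity or mixing. The main result is that the cluster synchronized to within $\delta$ contains

$$n_*\simeq\frac{\ln(\delta/\eta)}{\gamma(\varepsilon)}$$

responses. For unidirectional coupling of strength $\varepsilon$, we find $\gamma=\ln(\varepsilon/R)$, where $R$ is the distance from $\varepsilon$ to the unstable set of the master stability function in the complex plane.

Section II treats unidirectional and biased coupling, Sec. III treats bidirectional coupling and GIS, and Sec. IV summarizes the results and their limits.

## II. Synchronization in time-delay systems: Linear array with unidirectional or biased coupling

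### A. The array and its stability function

Write $F(x)=-\alpha x(t)+\beta f(x(t-\tau))$ with $\alpha,\beta,\tau>0$. We consider

$$
\begin{aligned}
dx_1&=\{F(x_1)+\varepsilon\rho_1(x_2-x_1)\}\,dt+\nu\,dW,\\
dx_i&=\{F(x_i)+\varepsilon[(x_{i-1}-x_i)+\rho(x_{i+1}-x_i)]\}\,dt+\nu\,dW+\eta\,dB_{i-1},
\end{aligned}\tag{1}
$$

for $i=2,\dots,N$, with $x_{N+1}=x_N$ and $0\le\rho\le1$. Here $W,B_1,B_2,\dots$ are independent Wiener processes. The common noise $\nu\ge0$ preserves CS and may be zero. The private noise $\eta$ models imperfections.

The array is *driven* if $\rho_1=0$ and *free* if $\rho_1=\rho$. The two arrays of Ref. [4] are the case $\rho=0$ and the free case $\rho=1$, with $\nu=\eta=0$.

Let $s(t)$, $t\in\mathbb R$, be a stationary ergodic solution for one uncoupled unit, independent of the $B_k$. Put $a(t)=\beta f'(s(t-\tau))$. The master stability equation is

$$\dot\xi=-(\alpha+\sigma)\xi+a(t)\xi(t-\tau),\qquad\sigma\in\mathbb C.\tag{2}$$

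Let $U(t,t';\sigma)$ be its evolution operator on continuous histories, with norm $\|\xi\|_t=\sup_{[t-\tau,t]}|\xi|$. Let $G(t,t';\sigma)$ be its response to a unit impulse at $t'$. Both are entire in $\sigma$. The master stability function is

$$\Lambda(\sigma)=\lim_{t\to\infty}t^{-1}\,\mathbb E\ln\|U(t,0;\sigma)\|.$$

By Kingman's theorem the limit also holds almost surely (a.s.) without the expectation. We assume throughout:

* **(A1)** $f$ is Lipschitz, and $f'$ is Lipschitz on each component of the complement of a finite set $\mathcal K$ of kinks.
* **(A2)** $f'(s(0))\neq0$ a.s., and $\mathbb P\{\operatorname{dist}(s(0),\mathcal K)\le h\}\le Ch^\kappa$ for some $\kappa\in(0,1]$.
* **(A3)** The unit is chaotic: $\Lambda(0)>0$.

The nonlinearity of Ref. [4] satisfies (A1), and it satisfies (A2) if $s(0)$ has a bounded density near the two kinks. If $\nu>0$, $f$ is bounded and $f'\ne0$ almost everywhere, then Girsanov's theorem and the Cauchy–Schwarz inequality give (A2) with $\kappa=1/2$.

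Along $t=2^j$, $\Lambda$ is a decreasing limit of subharmonic functions, so it is subharmonic (compare [14]). The *unstable set* $\Sigma=\{\sigma:\Lambda(\sigma)\ge0\}$ is therefore closed. It lies in $\operatorname{Re}\sigma\le\beta\operatorname{Lip}f-\alpha$. Multiplying $\xi$ by $e^{2\pi\mathrm it/\tau}$ shows that $\Sigma$ has period $2\pi\mathrm i/\tau$. Define

$$\sigma_c=\max(\Sigma\cap\mathbb R),\qquad\sigma^*=\max_{\sigma\in\Sigma}\operatorname{Re}\sigma .$$

The value of a subharmonic function at the end of a segment equals its upper limit along the segment [15, Sec. 3.8]. Hence $\sigma_c>0$ and $\Lambda(\sigma_c)=0$.

In the rest of this section the array is driven, $x_1=s$ and $\rho<1$. Put $q=\sqrt\rho$ and

$$\sigma(z)=\varepsilon(1+\rho-z-\rho/z),\qquad\mathcal E_r=\{\sigma(z):q\le|z|\le r\}.$$

The sets $\mathcal E_r$ are the nested filled ellipses of Toeplitz theory [16]. For $\rho=0$ they are the discs $|\sigma-\varepsilon|\le\varepsilon r$. The smallest is the segment $\mathcal E_q=[\varepsilon(1-q)^2,\varepsilon(1+q)^2]$, which contains the eigenvalues of the coupling. When $\mathcal E_q\cap\Sigma=\emptyset$, define

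$$r_*=\min\{r\ge q:\mathcal E_r\cap\Sigma\ne\emptyset\},\qquad\gamma=-\ln r_* .\tag{3}$$

We show below that $q<r_*<1$.

### B. The law of sequential synchronization

Put $n=N-1$, $e_k=x_{k+1}-x_1$ and $L=\ln(1/\eta)$. As $\eta\to0$, the symbol $o(L)$ denotes a random quantity whose ratio to $L$ tends to zero in probability.

**Theorem 1.** *Let $\mathcal E_q\cap\Sigma=\emptyset$ and $n\le bL$, where $b\gamma<1$. Start all units from the history of $s$. There is a constant $C_0$ such that the following hold for every fixed $C_1>C_0$.*

*(a) $|e_k(t)|\le\eta\,e^{\gamma k+o(L)}$ simultaneously for all $k\le n$ and $0\le t\le C_1L$.*

*(b) Let $k/L\to c>0$ and $C_0L\le t\le C_1L$. If $\rho>0$, suppose also that $\liminf(n-k)/L>0$. Then*

$$\ln|e_k(t)|=\ln\eta+\gamma k+o(L).\tag{4}$$

For $\rho=0$, later units do not affect earlier ones. The theorem then applies to the first $bL$ responses of an array of any length.

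Fix a tolerance $\delta=\eta^\theta$ with $0<\theta<1$. As in Ref. [4], let $\Phi_i$ be the fraction of time during which $|x_i-x_1|<\delta$, here within $[C_0L,C_1L]$. Let $n_*(t)$ be the largest $k$ such that $|e_1(t)|,\dots,|e_k(t)|<\delta$. Theorem 1 immediately gives the following.

**Corollary.** *For $k$ as in Theorem 1(b), $\Phi_{k+1}\to1$ in probability if $c\gamma<1-\theta$, and $\Phi_{k+1}\to0$ if $c\gamma>1-\theta$. Moreover, for $t$ in this window,*

$$n_*(t)=\min\{n,\ \ln(\delta/\eta)/\gamma\}+o(L).\tag{5}$$

Thus each unit has a sharp transition, while the synchronized fraction of the array follows $1/\gamma(\varepsilon)$.

To obtain the thresholds, set

$$r_i=\max\{q,\ (\eta/\delta)^{1/(i-1)}\}.$$

By (3) and (5), unit $i$ belongs to the cluster, to leading order, exactly when $\mathcal E_{r_i}$ misses $\Sigma$. Let $\varepsilon_i$ be the largest coupling at which these two sets meet. The leftmost point of $\mathcal E_r$ is $\varepsilon(1-r)(1-\rho/r)$, so

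$$\frac{\sigma_c}{(1-r_i)(1-\rho/r_i)}\le\varepsilon_i\le\frac{\sigma^*}{(1-r_i)(1-\rho/r_i)}.\tag{6}$$

*Unidirectional coupling.* By periodicity, $\Sigma$ contains a point $\sigma^*+\mathrm iy$ with $|y|\le\pi/\tau$. This point lies in the disc $\mathcal E_r$ when

$$\varepsilon=\frac{\sigma^*+\sqrt{r^2\sigma^{*2}-(1-r^2)y^2}}{1-r^2}.$$

Hence, if $\tau r_i\sigma^*\ge\pi\sqrt{1-r_i^2}$,

$$0\le\frac{\sigma^*}{1-r_i}-\varepsilon_i\le\frac{\pi^2}{\tau^2r_i\sigma^*}.\tag{7}$$

For long delays, the single number $\sigma^*$ therefore fixes the thresholds. For any delay, distant units have $\varepsilon_i=\sigma^*(i-1)/\ln(\delta/\eta)+O(1)$.

*Biased coupling.* For $0<\rho<1$, the first $2\ln(\delta/\eta)/\ln(1/\rho)$ responses all have $r_i=q$. They share the threshold $\sigma_c/(1-q)^2$, which is the linear stability threshold of the long array. Beyond this block, $\varepsilon_i$ increases strictly with $i$, because the ellipses are strictly nested. The transition is therefore *hybrid*: a block synchronizes at once and the remaining units follow one by one. If $n\ln(1/q)/L$ tends to a number in $(1-\theta,1)$, both stages occur and Theorem 1 covers every coupling above the first threshold.

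The next result removes the restrictions on the initial state and the observation time for $\rho=0$. It uses a condition on two units only.

* **(P)** For $N=2$, $\eta=0$ and each $D$, the supremum of $\|e_1\|_t$ over initial errors bounded by $D$ tends to zero in probability as $t\to\infty$.

**Theorem 2.** *Let $\rho=0$, let $f$ be bounded, and let $\Lambda(\varepsilon)<0$. Assume (P).*

*(a) If $\eta=0$, then for every $N$ all errors a.s. tend to zero exponentially, from all initial histories of the responses.*

*(b) As $\eta\to0$, Eq. (4) for $0<c<1/\gamma$ and Eq. (5) hold for all initial errors bounded by a fixed constant, at all times with $t/L\to\infty$.*

*Condition (P) holds automatically if $\nu>0$, however small, and $f'(x)\to0$ as $x\to+\infty$.*

The conditions on $f$ hold for the Mackey–Glass nonlinearity. They also hold for the piecewise linear one after it is saturated outside the range of its attractor.

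By part (a), a coupling that synchronizes a pair in this sense synchronizes the whole noise-free chain. Thresholds that depend on position must then come from imperfections or from a finite observation time. They cannot come from a successive stabilization of synchronous periodic orbits. Along each such orbit the variational equation is triangular with identical diagonal entries, so all responses have the same Floquet exponents.

### C. Growth of the linear response

**Lemma 1.** *Let $Q\subset\mathbb C$ be compact and $\Lambda'>\max_Q\Lambda$. For each fixed $C_1$, a.s.,*

$$\max_{\sigma\in Q}\big(\|U(t,t';\sigma)\|+|G(t,t';\sigma)|\big)\le e^{\Lambda'(t-t')+o(L)}$$

*uniformly in $-C_1L\le t'\le t\le C_1L$.*

*Proof.* For $\sigma_0\in Q$, choose $T$ with $\mathbb E\ln\|U(T,0;\sigma_0)\|<\Lambda'T$. By monotone convergence, there are $\iota>0$ and a neighborhood $O$ of $\sigma_0$ such that the bounded stationary process

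$$\psi(t)=T^{-1}\ln\Big(\iota+\sup_{\sigma\in O}\|U(t+T,t;\sigma)\|\Big)$$

has mean less than $\Lambda'$. Cut $[t',t]$ into blocks of length $T$ and two end pieces. Use submultiplicativity, and average the logarithm over the offset of the blocks. This gives

$$\|U(t,t';\sigma)\|\le C\exp\int_{t'}^t\psi,\qquad\sigma\in O.\tag{8}$$

Birkhoff's theorem and a finite cover of $Q$ prove the bound on $U$. One delay after the impulse, $G$ has a bounded continuous history, so the bound on $G$ follows. ∎

Write $I_T=[-T,-T+2\tau]$.

**Lemma 2.** *If $\Lambda(\sigma)>0$, then a.s. $\|G(0,\cdot\,;\sigma)\|_{L^2(I_T)}\ge e^{\Lambda(\sigma)T-o(T)}$ as $T\to\infty$.*

*Proof.* We use the multiplicative ergodic theorem of Lian and Lu [17]. Consider a strongly measurable cocycle of compact injective operators on a separable Banach space, over an invertible probability-preserving map. If the norms are bounded and the top exponent is finite, then a.s. there is a nonzero two-sided orbit that has this exponent in both time directions.

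The operator $U(t+\tau,t)$ is compact. It is injective because $a\neq0$ almost everywhere. Thus (2) has a nonzero solution on $\mathbb R$ with $\|\xi\|_{-T}=e^{-\Lambda(\sigma)T+o(T)}$.

We claim that the zero set $Z$ of $\xi$ has measure zero. At almost every $t\in Z$ we have $\dot\xi(t)=0$, and (2) then gives $t-\tau\in Z$. If $Z$ had positive measure, there would be a $t_0$ with $t_0-j\tau\in Z$ for all $j\ge0$. The functions $\phi_j(u)=|\xi(t_0-j\tau+u)|$ on $[0,\tau]$ would satisfy $\phi_j(u)\le C\int_0^u\phi_{j+1}$. Hence

$$\phi_j\le\frac{(C\tau)^p}{p!}\sup\phi_{j+p}\longrightarrow0\qquad(p\to\infty).$$

This forces $\xi\equiv0$, a contradiction.

For $t\ge t'+\tau$, variation of constants gives

$$\xi(t)=G(t,t')\xi(t')+\int_{t'}^{t'+\tau}G(t,u)a(u)\xi(u-\tau)\,du .$$

Averaging over $t'\in[t-T,t-T+\tau]$ yields

$$|\xi(t)|\le\|G(t,\cdot)\|_{L^2(t+I_T)}\,e^{-\Lambda(\sigma)T+o(T)}.$$

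So the assertion holds, with $0$ replaced by $t$, at every $t\notin Z$. Fubini's theorem and stationarity give it a.s. at $t=0$. ∎

Now define

$$H(u)=\max_{|z|=e^u}\Lambda(\sigma(z)).$$

By Lemma 1, $H(u)$ is the a.s. limit of $t^{-1}\ln\max_{|z|=e^u}\|U(t,0;\sigma(z))\|$. The three-circles theorem shows that $H$ is convex. Since $\sigma(1)=0$, we have $H(0)>0$. As $H$ never equals $+\infty$, convexity makes it finite and continuous on $\mathbb R$.

Since $\Sigma$ is closed, $r_*>q$. By (3), $H<0$ on $(\ln q,-\gamma)$ and $H(-\gamma)\ge0$. It follows that

$$H(-\gamma)=0,\qquad\gamma>0,\qquad v_0:=H'_+(-\gamma)>0 .$$

Thus $-\gamma$ is a zero of a chronotopic exponent, as the estimate in Ref. [11] suggests. Expand

$$G(t,t';\sigma(z))=\sum_{m\in\mathbb Z}g_m(t,t')z^m.$$

**Lemma 3.** *For each $\zeta\in(0,1)$ there is a $v\ge v_0$ with the following property. Almost surely, for all large $T$, some integer $m$ satisfies*

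$$|m-vT|\le\zeta vT,\qquad\|g_m(0,\cdot)\|_{L^2(I_T)}\ge e^{(\gamma-\zeta)m}.$$

*Proof.* Choose $u\in(-\gamma,-\gamma+\zeta)$ at which $H$ is differentiable, and put $v=H'(u)$. Then $H(u)>0$ and $v\ge v_0$. Let $b_m=e^{mu}\|g_m(0,\cdot)\|_{L^2(I_T)}$. Apply Lemma 2 at a point of $|z|=e^u$ where the maximum $H(u)$ is attained. This gives

$$\sum_m b_m\ge e^{H(u)T-o(T)}.$$

For $h>0$, Cauchy's estimate and Lemma 1 give $b_m\le e^{\mp hm+H(u\pm h)T+o(T)}$. The terms with $m>(1+\zeta)vT$ therefore have a sum with exponential rate at most $H(u+h)-h(1+\zeta)v$. Those with $m<(1-\zeta)vT$ have rate at most $H(u-h)+h(1-\zeta)v$.

For small $h$, both rates are less than $H(u)$. Only $O(T)$ terms remain, so one of them is at least $1$. For that term, $\|g_m\|\ge e^{-mu}\ge e^{(\gamma-\zeta)m}$. ∎

### D. Proof of Theorem 1

The errors obey

$$de=\{-(\alpha+\varepsilon M)e+a(t)e(t-\tau)+\mathcal R\}\,dt+\eta\,dB.\tag{9}$$

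The matrix $M$ is tridiagonal. Its subdiagonal entries are $-1$, its superdiagonal entries are $-\rho$, and its diagonal is $(1+\rho,\dots,1+\rho,1)$. By (A1) and (A2), whenever $|e_k(t-\tau)|\le h\le1$,

$$|\mathcal R_k(t)|\le\chi_h(t)|e_k(t-\tau)|,\qquad\mathbb E\chi_h\le Ch^\kappa,\tag{10}$$

where $\chi_h(t)=C\big(h+\mathbf 1\{\operatorname{dist}(s(t-\tau),\mathcal K)\le h\}\big)$.

*The Green matrix.* The linear part of (9) has Green matrix $\mathbf G(t,t')=G(t,t';\varepsilon M)$. Fix $r\in(q,r_*)$. Lemma 1 and Cauchy's estimate give $|g_m|\le e^{o(L)}r^{-m}$ uniformly on $[0,C_1L]$. We claim that

$$|\mathbf G_{kl}|\le e^{o(L)}r^{l-k},\tag{11}$$

and that, for $l<k$ and $p=\min(l,n-k)\ge1$,

$$|\mathbf G_{kl}-g_{k-l}|\le e^{o(L)}r^{l-k}(q/r)^{2p}.\tag{12}$$

For $\rho=0$ we have $\mathbf G_{kl}=g_{k-l}$ exactly. For $\rho>0$ we use a Chebyshev expansion, as in Ref. [18]. Conjugation by $\operatorname{diag}(q^k)$ turns $M$ into $1+\rho-2qX$. Here $X$ is symmetric and tridiagonal, with off-diagonal entries $1/2$. Its only nonzero diagonal entry is $X_{nn}=q/2$, so $\|X\|_2\le1$. Setting $z=qe^{\mathrm i\varphi}$ in the expansion of $G$ gives

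$$\mathbf G_{kl}=q^{l-k}\Big[g_0\delta_{kl}+2\sum_{m\ge1}q^mg_m\,\mathsf T_m(X)_{kl}\Big],$$

where $\mathsf T_m$ is the Chebyshev polynomial.

The entry $\mathsf T_m(X)_{kl}$ has modulus at most $1$ and vanishes for $m<|k-l|$. Summing the geometric series and using $q<r$ proves (11). If $m<k-l+2p$, no path of at most $m$ steps from $l$ to $k$ reaches site $0$ or site $n$. The entry then has its infinite-lattice value $\frac12\delta_{m,k-l}$. Summing the remaining terms proves (12).

*Upper bound.* Put $\mu=(1-b\gamma)/3$, and take $r$ so close to $r_*$ that $b\ln(1/r)\le1-2\mu$. In the norm $|y|_r=\max_kr^k|y_k|$, Eq. (11) and $n\le bL$ give $\|\mathbf G\|\le e^{o(L)}$.

Let $y(t)=\eta\int_0^t\mathbf G(t,t')\,dB(t')$ be the linear response. With probability tending to one, $|B_k(t)|\le L$ for all $k\le n$ and $t\le C_1L$. The difference $y-\eta B$ then solves the linear equation with a forcing of size $O(\eta L)$. Hence $\sup_t|y|_r\le\eta e^{o(L)}$.

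Take $h=\eta^\mu$. By Markov's inequality, $\int_0^{C_1L}\chi_h\le\eta^{\mu\kappa/2}$ with probability tending to one. Until some $|e_k|$ first reaches $h$, Eq. (10) and variation of constants give

$$\sup|e-y|_r\le\eta^{\mu\kappa/2}e^{o(L)}\sup|e|_r .$$

Consequently

$$\sup|e|_r\le\eta e^{o(L)},\qquad|e_k-y_k|\le\eta^{1+\mu\kappa/2}r^{-k}e^{o(L)}.\tag{13}$$

In particular $\max_k|e_k|\le\eta^{2\mu}e^{o(L)}<h$. The level $h$ is therefore not reached, and (13) holds up to time $C_1L$. Letting $r\uparrow r_*$ proves (a).

*Lower bound.* Set $C_0=1/(\gamma v_0)$, and fix a small $\zeta>0$. Apply Lemma 3 with a parameter $\zeta'\le\zeta$, and define $T$ by $vT=(1-2\zeta)k$. Then $T\le t$. By stationarity, with probability tending to one there is an $m\in[(1-3\zeta)k,(1-\zeta)k]$ such that

$$\|g_m(t,\cdot)\|_{L^2[0,t]}\ge e^{(\gamma-\zeta')m}.$$

Put $l=k-m$. If $\rho>0$, the number $p$ in (12) is at least a positive multiple of $L$, independent of $\zeta'$ and $r$. For $\zeta'$ small and $r$ close to $r_*$, the error in (12) is then exponentially smaller than $e^{(\gamma-\zeta')m}$. In all cases,

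$$\|\mathbf G_{kl}(t,\cdot)\|_{L^2[0,t]}\ge\tfrac12e^{(\gamma-\zeta')m}.$$

Conditionally on $s$, the variable $y_k(t)$ is Gaussian, with standard deviation at least $\eta$ times this norm. The Gaussian small-ball bound gives

$$|y_k(t)|\ge\eta\,e^{(\gamma-\zeta')(1-3\zeta)k-o(L)}.$$

The exponent $\mu\kappa/2$ in (13) is fixed. So $e_k-y_k$ is negligible in comparison when $\zeta$ is small and $r$ is close to $r_*$. Letting $\zeta\to0$ proves (b). ∎

### E. Proof of Theorem 2

We show that the responses are captured one after another, in a total time proportional to their number. In (b) it suffices to take $n=\lfloor bL\rfloor$ with $b\gamma<1$. Fix $r<r'<r_*$, with $b\ln(1/r)<1$ in case (b).

The matrix $e^{-\varepsilon Mt}$ contracts the maximum norm, and $f$ is bounded. After a transient, the errors are therefore at most $D=2+2\beta\|f\|_\infty/\alpha$. In (b) this holds with probability tending to one on any given late window of length $O(L)$, since integration by parts bounds the noise term there by $\eta e^{o(L)}$. We shift the start of this window to time zero.

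*Step 1: contraction, uniformly in the length.* Let $w_k(t)=\max_{j\le k}r^j\|e_j\|_t$. While the first $k$ errors are at most $h$, they solve a linear equation in which $a$ is replaced by secant slopes $a_j$ with $|a_j-a|\le\chi_h$.

For $a_j=a$, the evolution over a time $T$ is the triangular Toeplitz operator formed from the Taylor coefficients of $U(T,0;\varepsilon(1-z))$. Its norm with respect to $w_k$ is at most

$$(1-r/r')^{-1}\max_{|z|=r'}\|U(T,0;\varepsilon(1-z))\|.$$

By Gronwall's inequality, the secant slopes change this operator by at most $C_T\int_0^T\chi_h$. Neither bound depends on $k$.

Since $H(\ln r')<0$, we can choose $T$, and then small $h$ and $\iota$, so that the sum of $\iota$ and these two bounds has negative mean logarithm. The argument for (8) now gives an $\omega>0$ and a finite stationary process $K$ such that

$$w_k(t)\le K(t')e^{-\omega(t-t')}w_k(t')+\eta e^{o(L)}.\tag{14}$$

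This holds as long as the first $k$ errors, including their histories at $t'$, stay below $h$. The noise term is bounded as in Sec. II D, uniformly in $k$, $t$ and $t'$ on the window. It is absent when $\eta=0$. The variable $K(t')$ depends only on the drive after time $t'-\tau$.

*Step 2: capture.* Choose $K_0\ge1$ with $\mathbb P\{K(0)\le K_0\}>1/2$, and put $h_1=h/(4K_0)$. By (P), there is a $T_0$ such that, with probability greater than $1/2$, the noise-free pair reduces every error of size $D$ to $h_1/2$ in time $T_0$.

Call $t$ *good* if $K(t)\le K_0$ and this reduction occurs on $[t-T_0,t]$. By ergodicity, good times have positive density. For any $T_1>T_0$ we can therefore select good times $t_k$ with $t_1\ge T_1$, $t_{k+1}-t_k\ge T_1$ and $t_k=O(k)$ a.s.

We prove by induction that $w_k(t_k)\le h_1r^k$. Given this, (14) yields for $t\ge t_k$

$$\max_{j\le k}\|e_j\|_t\le r^{-k}w_k(t)\le K_0h_1e^{-\omega(t-t_k)}+o(1)\le h/2.$$

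Here we used $\eta r^{-n}e^{o(L)}\to0$. Thus (14) remains valid. If $K_0e^{-\omega T_1}\le r/2$, it also gives $w_k(t_{k+1})\le h_1r^{k+1}$.

The error $e_{k+1}$ solves the equation of the pair with the extra forcing $\varepsilon e_k\,dt+\eta\,dB_{k+1}$. Gronwall's inequality on $[t_{k+1}-T_0,t_{k+1}]$ gives

$$\|e_{k+1}\|_{t_{k+1}}\le h_1/2+C_{T_0}K_0h_1e^{-\omega(T_1-T_0)}+o(1)\le h_1$$

for large $T_1$. This completes the inductive step. The same estimate with $e_0=0$ starts the induction.

For $\eta=0$, Eq. (14) with $k=n$ now proves (a).

In (b), we obtain $w_n(t)\le\eta e^{o(L)}$ from a deterministic time $t_*=O(L)$ onward. Place the observation time at $t_*+C_0L$, which is possible because $t/L\to\infty$. Apply variation of constants from $t_*$. The nonlinear term is bounded as in (13). The history at $t_*$ adds a term independent of the later private noise, and such a shift does not affect the Gaussian small-ball bound. The lower bound of Sec. II D therefore applies. Letting $r\uparrow r_*$ proves (b).

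*Step 3: common noise implies (P).* We combine local stability with noise-driven visits to a contracting region, as in the theory of synchronization by noise [19]. For $N=2$ and $\eta=0$, an initially bounded error stays below a constant $D'$. Choose $x_0$ such that $\beta|f'|\le\alpha/2$ above $x_0-D'$.

Consider the event that $s\ge x_0$ on $[-T-2\tau,-2\tau]$. On it the error contracts exponentially for a time $T$, so $\|e_1\|_0\le h_1$ if $T$ is large. If also $K(0)\le K_0$, Step 1 shows that the error tends to zero, uniformly in the initial data.

By the Markov property, these two events are independent given the history of $s$ on $[-\tau,0]$. By Girsanov's theorem, the law of $s$ on a bounded interval is equivalent to that of a stationary Ornstein–Uhlenbeck process. The first event therefore has positive conditional probability a.s. The intersection thus has positive probability, and by ergodicity a translate of it a.s. occurs at some late time. This proves (P). ∎

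## III. Synchronization in time-delay systems: Linear array with bidirectional coupling

We now consider the free array with $0<\rho\le1$. The link variables $d_k=x_{k+1}-x_k$ are coupled through $-\varepsilon M'd$, where

$$(M'd)_k=(1+\rho)d_k-d_{k-1}-\rho d_{k+1},\qquad d_0=d_N=0 .$$

The eigenvalues and eigenvectors of $M'$ are

$$\lambda_m=1+\rho-2q\cos\frac{m\pi}N,\qquad q^{-k}\sin\frac{mk\pi}N,\qquad m=1,\dots,N-1.$$

All transverse modes are stable for $\varepsilon>\varepsilon_c:=\sigma_c/\lambda_1$. At $\varepsilon_c$ the first mode is neutral and the others are stable. For $\rho=1$ this is the standard threshold [2,12]

$$\varepsilon_c=\frac{\sigma_c}{4\sin^2(\pi/2N)}.\tag{15}$$

In contrast to Sec. II, noise does not split this threshold.

**Proposition.** *Let $\rho=1$, $\nu>0$ and $N=O(L)$. Let $\varepsilon\lambda_1$ be fixed and larger than $\sigma_c$. If the array starts from the history of $s$, then $\max_k|e_k(t)|\le\eta e^{o(L)}$ uniformly for $t\le C_1L$.*

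*Proof.* First replace $x_1$ by $s$ in the equations for the errors. The matrix $\varepsilon M'$ is symmetric, with spectrum in $[\varepsilon\lambda_1,\infty)$. Lemma 1 bounds $G$ on compact parts of this half-line, and $|G|\le1$ for $\sigma\ge\beta\operatorname{Lip}f$. The spectral theorem gives $\|G(t,t';\varepsilon M')\|_2\le e^{o(L)}$.

Passing between links and errors, changing norms, and the factor $\varepsilon=O(L^2)$ cost only powers of $L$. The proof of (13), with $r=1$ and $h=\eta^{1/2}$, gives the stated bound.

The true $x_1$ solves the uncoupled equation with $W$ shifted by $(\varepsilon/\nu)\int e_1\,dt$. Apart from this, $W$ does not enter the error equations. Stop both systems when some error reaches $\eta^{1/2}$. By Girsanov's theorem, their laws differ in total variation by $O(\varepsilon\sqrt{\eta L}/\nu)$, which tends to zero. ∎

The next theorem concerns self-sustained intermittency. It allows $\nu=0$, and so includes the mutually coupled equations of Ref. [4] as they stand. Define the positive, increasing profile

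$$V_i=\sum_{k=1}^{i-1}q^{-k}\sin\frac{k\pi}N,\qquad i=2,\dots,N .$$

For $\rho=1$, it is proportional to $\cos\frac{\pi}{2N}-\cos\frac{(2i-1)\pi}{2N}$.

**Theorem 3.** *Fix $N\ge3$, $0<\rho\le1$, $\nu\ge0$ and $\eta=0$. Let $x^{(j)}$ be stationary solutions of the free array at couplings $\varepsilon^{(j)}\to\varepsilon^{(\infty)}$, with a.s. nonzero error histories. Suppose that they converge in law to $(s,\dots,s)$, uniformly on bounded time intervals.*

*Then $\varepsilon^{(\infty)}\le\varepsilon_c$. If $\varepsilon^{(\infty)}=\varepsilon_c$, there are scalar processes $A^{(j)}$ such that*

$$\max_i\frac{\|x_i^{(j)}-x_1^{(j)}-V_iA^{(j)}\|_t}{\|A^{(j)}\|_t}\longrightarrow0\quad\text{in probability.}\tag{16}$$

The hypothesis expresses an intermittent approach to CS: desynchronization persists but occupies a vanishing fraction of the time. The conclusion is that all errors are asymptotically fixed multiples of one signal. They rise and fall together, as in GIS.

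*Proof.* The argument balances logarithmic growth in a stationary state, a device familiar from persistence theory [20].

Expand $d$ in the eigenvectors of $M'$, with amplitudes $A_m$. Put

$$p(t)=\|A_1\|_t,\qquad p'(t)=\max_{m\ge2}\|A_m\|_t .$$

The links solve a linear equation whose secant slopes are bounded by $\beta\operatorname{Lip}f$. By Skorokhod's representation we may assume that the solutions converge a.s. Since $s$ spends zero time at the kinks, the secant slopes then converge to $a(t)$ almost everywhere. By Gronwall's inequality, the evolution operator over a fixed time $T$ converges in norm to $\bigoplus_mU(T,0;\varepsilon^{(\infty)}\lambda_m)$.

Suppose that $\varepsilon^{(\infty)}=\varepsilon_c$. Choose $\omega>0$ with $\Lambda(\varepsilon_c\lambda_m)<-\omega$ for all $m\ge2$. Fix $\zeta>0$ and $0<\zeta'<\omega$. Recall that $\Lambda(\varepsilon_c\lambda_1)=0$. For large $T$, and then large $j$, there is an event of probability at least $1-\zeta'$ on which

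$$
\begin{aligned}
p(T)&\le e^{\zeta'T}p(0)+o(1)\,[p(0)+p'(0)],\\
p'(T)&\le e^{-\omega T}p'(0)+o(1)\,[p(0)+p'(0)].
\end{aligned}\tag{17}
$$

Here $o(1)\to0$ as $j\to\infty$ with $T$ fixed.

Set

$$\mathcal N=p'+e^{-2\omega T}p,\qquad Y=\ln\frac{\mathcal N(T)}{\mathcal N(0)} .$$

Gronwall's inequality gives $Y\le CT$ always, with $C$ independent of $j$ and of $T\ge1$. Truncating $\ln\mathcal N$ above and below gives a bounded stationary process, whose increment has mean zero and is also at most $CT$. Removing the truncation by Fatou's lemma gives $\mathbb EY\ge0$.

On the event in (17), we have $Y\le\zeta'T+1$. If in addition $p'(0)>\zeta p(0)$, then for large $T$ and $j$

$$e^Y\le e^{-\omega T}+\zeta^{-1}e^{(\zeta'-2\omega)T}+o(1)\le2e^{-\omega T}.$$

With $P_j=\mathbb P\{p'(0)>\zeta p(0)\}$, these bounds yield

$$0\le\mathbb EY\le(C+1)\zeta'T+1-(\omega T-1)(P_j-\zeta').$$

Let $j\to\infty$, then $T\to\infty$, and then $\zeta'\to0$. We obtain $P_j\to0$, so $p'/p\to0$ in probability. Summing the links gives (16) with $A=A_1$.

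If $\varepsilon^{(\infty)}>\varepsilon_c$, all modes are stable. With $\mathcal N=p+p'$, there is an $\omega>0$ such that $Y\le-\omega T+1$ with probability at least $1-\zeta'$. For small $\zeta'$ and large $T$, this contradicts $\mathbb EY\ge0$. ∎

Equations (6) and (15) connect the two arrays of Ref. [4]. The mutual threshold reported there, about $60$ for $N=30$, corresponds to $\sigma_c\approx0.657$. That paper states no noise level. As an illustration, take the double-precision value $\eta=10^{-16}$ and its laminar tolerance $\delta=10^{-3}$. The left side of (6) then gives:

| Unit $i$ | 15 | 20 | 30 |
|---|---|---|---|
| $\sigma_c/(1-r_i)$ | 0.75 | 0.83 | 1.02 |
| Unidirectional threshold reported in Ref. [4] | 0.78 | 0.84 | 0.98 |

The values agree to about five percent. This suggests that the reported sequence reflects amplified round-off. It does not prove it, since the law is asymptotic and round-off is not white noise.

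## IV. Conclusion

The sequential and simultaneous transitions in arrays of time-delay systems are governed by one master stability function. With directed coupling, noise grows along the nonlinear array at the exact rate (3). This determines the cluster size and the thresholds, and it gives a hybrid transition for partial bias. For unidirectional coupling the law holds from arbitrary initial histories whenever a pair synchronizes globally. In the noise-free chain the thresholds then collapse to one. With symmetric coupling there is no exponential amplification along the array, and intermittency at the threshold has the global profile (16).

The results have the following limits.

* Chaos of the single unit is assumed. For the noise-free piecewise linear unit, the bound (A2) near the kinks is also assumed, as is (P) in Theorem 2.
* The tolerance $\delta$ is an arbitrary positive power of $\eta$ below one. The saturated motion far downstream is not described.
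* Theorem 3 assumes that CS is approached intermittently. It describes typical times, not the rare peaks of the bursts.
* The $-3/2$ law for the laminar lengths observed in Ref. [4] is not proved here.
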